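\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{mainremark}{Remark}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\title[Newton polygons of curves]{Counting Newton polygons of smooth curves, and a limit shape}
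\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$. We study the set of Newton polygons of smooth projective curves of genus $g$ over $\overline{\F}_p$, as $g$ grows.

We prove that this set has at least $\exp\left(\sqrt g/(\log g)^4\right)$ elements for every large $g$; the corresponding number for abelian varieties is $\exp\left(g^{2/3+o(1)}\right)$. We deduce that almost all the polygons which occur for smooth curves are unlikely: the codimension of their stratum exceeds the dimension of the moduli space of curves. We also construct curves of every genus whose scaled Newton polygons converge uniformly to the parabola $y=x^2/4$. This answers a question of Kramer-Miller.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$, and set $k=\overline{\F}_p$. By a curve we mean a smooth projective connected curve over $k$. If $C$ has genus $g$, its Newton polygon $\NP(C)$ is a convex polygon from $(0,0)$ to $(2g,g)$. Its vertices are integral, its slopes lie in $[0,1]$, and the slopes $\lambda$ and $1-\lambda$ have the same multiplicity. We call any such polygon a \emph{symmetric polygon of genus $g$}, and we view it as a function on $[0,2g]$. We write $\cN_p(g)$ for the set of Newton polygons of curves of genus $g$.

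Every symmetric polygon comes from a principally polarized abelian variety \cite{oo1}, and the logarithm of the number of symmetric polygons of genus $g$ has order $g^{2/3}$ \cite{ha}. Which of them come from curves is an open problem, see \cite[Section 8.5]{oo2} and \cite[Section 3]{pr}. All $p$-ranks occur \cite{fg}. Most of the known examples far from the ordinary polygon are covers: cyclic covers obtained by clutching \cite{lmpt}, Artin-Schreier covers \cite{bp,km}, and abelian covers branched at three points \cite{sc}. For covers of a fixed degree, or with three branch points, these constructions give at most polynomially many polygons in each genus. Our main result is the following.

\begin{maintheorem}
\label{count}
For every prime $p$, and every integer $g$ which is large enough in terms of $p$, we have
$$\#\cN_p(g)\geq \exp\left(\frac{\sqrt g}{(\log g)^4}\right).$$
\end{maintheorem}

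For a symmetric polygon $\xi$ of genus $g$, let $c(\xi)$ be the codimension of its stratum in the moduli space of principally polarized abelian varieties. The moduli space of curves has dimension $3g-3$, and $\xi$ is called \emph{unlikely} when $c(\xi)>3g-3$. A count of dimensions predicts that such a polygon should not come from a curve. Infinite families of exceptions are given in \cite{lmpt,km}. We show that the exceptions make up almost all of $\cN_p(g)$.

\begin{maintheorem}
\label{unlikely}
For every prime $p$, the proportion of the polygons $\xi\in\cN_p(g)$ such that
$$c(\xi)>\frac{g^{3/2}}{(\log g)^{19}}$$
tends to $1$ as $g$ tends to infinity. In particular, so does the proportion of unlikely polygons.
\end{maintheorem}

We now turn to the shape of the polygons. For odd $p$, Kramer-Miller \cite[Theorem 5.1]{km} constructs curves of every genus whose Newton polygons, scaled by $1/g$, lie asymptotically on or above the parabola $y=x^2/4$. He asks in \cite[Question 5.2]{km} whether there are curves of every genus whose scaled polygons converge uniformly to this parabola. The answer is positive in all characteristics.

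\begin{maintheorem}
\label{parabola}
Let $p$ be a prime. For every $g\geq 2$ there is a curve $C_g$ of genus $g$ such that
$$\max_{0\leq x\leq 2g}\left|\NP(C_g)(x)-\frac{x^2}{4g}\right|=O\left(\sqrt g\,\log g\right).$$
Moreover, for large $g$, at least $\exp\left(\sqrt g/(\log g)^5\right)$ polygons in $\cN_p(g)$ stay within $O\left(g/(\log g)^2\right)$ of the function $x^2/4g$.
\end{maintheorem}

Here and below, all implied constants depend only on $p$.

\begin{mainremark}
We do not decide whether every symmetric polygon comes from a curve, and a gap remains between the exponents $1/2$ and $2/3$. The exponent $1/2$ is the best that generic tame abelian covers of the line can give, see Remark \ref{optimal}.
\end{mainremark}

Here is an outline of the method. Our curves are generic cyclic covers $y^m=\prod(x-x_i)^{a_i}$, where both the degree $m$ and the number of branch points are close to $\sqrt g$. Such a cover has a \emph{signature}, the function on $\Z/m\Z$ giving the dimensions of the eigenspaces of regular differentials. Blache \cite{bl} has recently proved that a generic abelian cover of the line of degree prime to $p$ is $\mu$-ordinary; see \cite{bo,lms} for earlier results. This means that its Newton polygon is obtained by sorting the values of the signature along each orbit of multiplication by $p$, and adding the contributions of the orbits. The first assertion of Theorem \ref{parabola} follows quickly.

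For Theorem \ref{count}, it is easy to write down many signatures. The difficulty is that sorting forgets where each value was taken, so that many signatures might share one polygon. We do not try to recover a signature from its polygon. Instead we perturb the signature in $O((\log m)^3)$ fixed ways, each too small to change the order of most values. Comparing the resulting polygons nearly recovers this order, then the signature. Thus a short list of polygons nearly determines the signature, and there must be many polygons. Recovering a finite configuration from several of its projections is a classical idea \cite{re}. Here the signatures of covers only allow special perturbations, and we use the lower bound for the values $L(1,\chi)$ to show that these suffice.

\medskip

Section \ref{sec1} contains the estimates that we need on the group $(\Z/m\Z)^\times$. In Section \ref{sec2}, which is purely combinatorial, we define the polygons attached to signatures, compare them with the parabola, and count them. Curves appear in Section \ref{sec3}: we recall Blache's theorem and include a short proof for cyclic covers, then we prove Theorems \ref{count} and \ref{parabola} in subsection \ref{proofs}, and Theorem \ref{unlikely} in subsection \ref{codim}.

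\section{Estimates modulo a prime power}
\label{sec1}

We set $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. From now on, $m$ is a power of $\ell$, large enough in terms of $p$, and $U=(\Z/m\Z)^\times$. We represent the elements of $\Z/m\Z$ by the integers $0,\ldots,m-1$, and we write $\fr{x}$ for the fractional part of $x$.

\subsection{Orbits}

An \emph{orbit} is an orbit of multiplication by $p$ on the nonzero elements of $\Z/m\Z$. We denote by $n_O$ the cardinality of the orbit $O$. The orbits contained in $U$ all have the same cardinality $n$; we denote their number by $I$.

\begin{lemma}
\label{orbits}
The orbits have the following properties.
\begin{itemize}
\item[(i)] We have $I=O(1)$.
\item[(ii)] The prime $\ell$ divides $n$, and $n_O$ divides $n/\ell$ for every orbit $O$ outside $U$.
\item[(iii)] Assume that the elements of $O$ have additive order $d$. Then $n_O\gg d$, and the $i$-th largest of the numbers $\fr{t/m}$, $t\in O$, is $1-i/n_O+O(1/d)$.
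\end{itemize}
\end{lemma}

\begin{proof}
The closed subgroup of $\Z_\ell^\times$ generated by $p$ is infinite, hence open. It contains $1+m_0\Z_\ell$ for some power $m_0\geq\ell$ of $\ell$ depending only on $p$. This gives $I\leq m_0$.

When $m>m_0$, the subgroup of $U$ generated by $p$ contains the kernel of the reduction modulo $m/\ell$, which has order $\ell$. Thus $p$ has order $n/\ell$ modulo $m/\ell$, and (ii) follows.

Assertion (iii) is trivial for $d<m_0$. For $d\geq m_0$, the set of the $t/m$, $t\in O$, is stable under translation by $m_0/d$ modulo $1$. Hence the $d/m_0$ intervals $[jm_0/d,(j+1)m_0/d)$ that partition $[0,1)$ all contain the same number of its points. Both claims follow.
\end{proof}

\subsection{A linear operator}

For $t\in U$, we set $B(t)=\fr{t/m}-\frac12$ and
$$\phi(t)=5B(t)-B(5t)=\left\lfloor 5\fr{t/m}\right\rfloor-2.$$
The function $\phi$ is odd, with values in $\{-2,\ldots,2\}$.

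\begin{definition}
For a function $\nu$ on $U$, we define the function $S\nu$ on $U$ by
$$S\nu(a)=\sum_{t\in U}\nu(t)\phi(at).$$
We also set $|\nu|=\sum_{t\in U}|\nu(t)|$ and $\|\nu\|^2=\sum_{t\in U}|\nu(t)|^2$.
\end{definition}

Since $\phi$ is odd, the function $\nu^-(t)=\nu(t)-\nu(-t)$ satisfies $S\nu^-=2S\nu$. The next lemma bounds $S$ from below on odd functions with sparse support.

\begin{lemma}
\label{norm}
Let $r$ be a power of $\ell$ with $1<r<m$. Let $\nu$ be an odd function on $U$, whose support meets each class modulo $m/r$ in at most $r/2$ points. Then we have
$$\|S\nu\|^2\gg\frac{m}{r(\log m)^2}\,\|\nu\|^2.$$
\end{lemma}

\begin{proof}
Let $\chi$ be an odd character of $U$, with conductor $d$. We have
$$S\chi=\left(5-\overline\chi(5)\right)\Big(\sum_{t\in U}\chi(t)B(t)\Big)\overline\chi.$$
The integers $d$ and $m$ are nontrivial powers of the same prime. By the distribution relation for $\fr{x}-\frac12$, the sum above is thus the generalized Bernoulli number $B_{1,\chi}$ of the associated primitive character. Its absolute value is $\sqrt d\,|L(1,\overline\chi)|/\pi$, see \cite[Theorem 4.9]{wa}.

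We have $|L(1,\overline\chi)|\gg 1/\log d$. This is \cite[Theorem 11.4]{mv} when $\chi$ is not real, and it is clear when $\chi$ is real, since then $d\leq 8$. Hence $S$ sends $\chi$ to a multiple of $\overline\chi$ by a factor of absolute value $\gg\sqrt d/\log m$.

Now let $G\subset U$ be the kernel of the reduction modulo $m/r$. It has order $r$, and its cosets are the classes modulo $m/r$ in $U$. By the Cauchy-Schwarz inequality on each coset, the orthogonal projection of $\nu$ on the $G$-invariant functions has squared norm at most $\|\nu\|^2/2$. So at least half of $\|\nu\|^2$ is carried by odd characters which are nontrivial on $G$. These have conductor $d>m/r$, and we conclude by orthogonality.
\end{proof}

We give two applications. Let $A$ be the set of the $a\in U$ with $0<a<m/(2\ell)$. It has $m/8$ elements if $\ell=2$, and $m/9$ elements if $\ell=3$.

\begin{corollary}
\label{inject}
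If $\delta$ is a function on $U$ with support in $A$, then $\|S\delta\|^2\gg m(\log m)^{-2}\|\delta\|^2$.
\end{corollary}

\begin{proof}
The elements of $A\cup(-A)$ are pairwise distinct modulo $m/\ell$. Apply Lemma \ref{norm} to $\delta^-$, with $r=\ell$.
\end{proof}

Let $\cV$ be the set of odd functions $\nu:U\to\Z$ such that $|\nu|\leq 4I$.

\begin{corollary}
\label{separate}
There are elements $z_1,\ldots,z_J$ of $U$, with $J=O((\log m)^3)$, such that a function $\nu\in\cV$ is determined by the values $S\nu(z_1),\ldots,S\nu(z_J)$.
\end{corollary}

\begin{proof}
Let $\nu$ be the difference of two distinct elements of $\cV$. Its support has at most $8I$ points. Lemma \ref{norm}, with a power $r$ of $\ell$ such that $16I\leq r<48I$, gives $\|S\nu\|^2\gg m(\log m)^{-2}$. The values of $S\nu$ are bounded by $16I=O(1)$. Hence $S\nu$ is nonzero on a proportion at least $\eta(\log m)^{-2}$ of $U$, where $\eta>0$ depends only on $p$.

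Choose $z_1,\ldots,z_J$ independently and uniformly in $U$. The set $\cV$ has at most $(2m+1)^{4I}$ elements. So the probability that two of them are not separated is at most
$$(2m+1)^{8I}\exp\left(-\eta J(\log m)^{-2}\right).$$
This is less than $1$ for a suitable $J=O((\log m)^3)$.
\end{proof}

\section{Types, and their polygons}
\label{sec2}

In this section we attach a polygon to the exponents $a_i$ of a cyclic cover, and we show that these polygons are numerous. Their geometric meaning is postponed to the next section.

\subsection{Types of given genus}

\begin{definition}
\label{type}
A \emph{type} is a list $\ba=(a_1,\ldots,a_N)$ of nonzero elements of $\Z/m\Z$, with sum zero, at least one of which lies in $U$. Its \emph{genus} and its \emph{signature} are
$$g(\ba)=1-m+\frac12\sum_{i=1}^N\left(m-\gcd(a_i,m)\right),\qquad f(t)=-1+\sum_{i=1}^N\fr{\frac{ta_i}{m}}\quad(t\neq0).$$
\end{definition}

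The values of $f$ are integers between $0$ and $N-2$. The number $f(t)+f(-t)=\#\{i,\ ta_i\neq0\}-2$ depends only on the orbit $O$ of $t$, and we denote it by $h_O$. We have $\sum_O n_Oh_O=2g(\ba)$. We sort the values of $f$ on $O$, with their repetitions, and we add one term at each end:
$$f_{O,0}=h_O\geq f_{O,1}\geq\cdots\geq f_{O,n_O}\geq f_{O,n_O+1}=0.$$

\begin{definition}
\label{polygon}
The \emph{polygon} $\xi(\ba)$ is the convex polygon starting at the origin to which each orbit $O$ contributes, for each $0\leq i\leq n_O$, the slope $i/n_O$ with multiplicity $n_O(f_{O,i}-f_{O,i+1})$.
\end{definition}

Equivalently, the orbit $O$ contributes the slopes
\begin{equation}
\label{slopes}
\frac1{n_O}\#\{t\in O,\ f(t)\geq j\},\qquad 1\leq j\leq h_O,
\end{equation}
each with multiplicity $n_O$.

A few entries are enough to adjust the genus.

\begin{lemma}
\label{pad}
For every $g\geq1$, there is a list $\bb$ of $O(\log m)$ nonzero elements of $\Z/m\Z$ with sum zero, and an even integer
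$$R=\frac{2g}{m-1}+O(\log m),$$
such that every type consisting of $\bb$ and of $R$ elements of $U$ has genus $g$.
\end{lemma}

\begin{proof}
Such a type has genus $(R/2-1)(m-1)+\gamma(\bb)$, where $\gamma(\bb)=\frac12\sum(m-\gcd(b_i,m))$. It is thus enough to find $\bb$, of length $O(\log m)$, with $\gamma(\bb)\equiv g \bmod m-1$.

If $\ell=3$ and $g$ is odd, we start with the list $(1,1,-2,3,3,-6)$, for which $\gamma=3(m-2)$ is odd. In all other cases we start with the empty list. Let $0\leq y<m-1$ be the residue of $\gamma-g$ modulo $m-1$; it is divisible by $\ell-1$.

The greedy algorithm writes $y$ as a sum of numbers $\ell^j-1$ with $1<\ell^j<m$. Each of them is used at most $\ell+1$ times, because $\ell^{j+1}-1\leq(\ell+1)(\ell^j-1)$. For each term $\ell^j-1$ of this sum we append the pair $(\ell^j,-\ell^j)$. This adds $m-\ell^j\equiv-(\ell^j-1)$ to $\gamma$, and gives the required congruence.
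\end{proof}

Given $g$ and $m$, we fix $\bb$ and $R$ as in the lemma. Let $s\equiv1\bmod 6$ be a positive integer, and let $\eps:U\to\Z_{\geq0}$ be a function such that $s+1+6|\eps|\leq R$. We define the type $\ba(s,\eps)$ as the concatenation of
\begin{itemize}
\item the list $\bb$;
\item $s$ entries equal to $1$, and one entry equal to $-s$;
\item $\eps(a)$ copies of the list $(a,a,a,a,a,-5a)$, for each $a\in U$;
\item $(R-s-1)/2-3|\eps|$ copies of the pair $(1,-1)$.
\end{itemize}
Apart from $\bb$, it has $R$ entries, all in $U$. So it has genus $g$, and its length $N=R+O(\log m)$ does not depend on $s$ or $\eps$.

Let $t\in U$. The second item contributes $\lceil st/m\rceil$ to the sum defining $f(t)$, each list in the third contributes $\phi(at)+3$, and each pair in the last contributes $1$. The signature of $\ba(s,\eps)$ is therefore given on $U$ by
\begin{equation}
\label{signature}
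f(t)=\beta(t)+\frac{R-s-3}{2}+\left\lceil\frac{st}{m}\right\rceil+S\eps(t),
\end{equation}
where $\beta(t)=\sum\fr{tb_i/m}$ does not depend on $s$ or $\eps$.

\subsection{Distance to the parabola}

\begin{lemma}
\label{shape}
Let $\ba$ be a type of genus $g\geq1$, consisting of $s$ entries equal to $1$ and of $w\geq1$ further entries. Then for all $0\leq x\leq 2g$ we have
$$\xi(\ba)(x)=\frac{x^2}{4g}+O(s\log m+mw).$$
\end{lemma}

\begin{proof}
Set $\Theta=s\log m+mw$. We have $f(t)=s\fr{t/m}+O(w)$ for all $t\neq0$. Hence $h_O=s+O(w)$, and $2g=(m-1)s+O(mw)$.

Fix $0\leq\lambda<1$, and an orbit $O$ whose elements have additive order $d$. The number of slopes at most $\lambda$ coming from $O$ is $n_O(h_O-f_{O,i+1})$, where $i=\lfloor\lambda n_O\rfloor$. By Lemma \ref{orbits} (iii) we have $f_{O,i+1}=s(1-\lambda)+O(s/d+w)$. So this number is
$$n_O\left(s\lambda+O(s/d+w)\right).$$
There are at most $d$ elements of order $d$, and $O(\log m)$ values of $d$. Summing over the orbits, we find that $\xi(\ba)$ has $2g\lambda+O(\Theta)$ slopes at most $\lambda$; this is also true for $\lambda=1$. Its $j$-th slope is thus $j/2g+O(\Theta/g)$, and it remains to sum over $j$.
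\end{proof}

\subsection{Counting the polygons}

The goal of this subsection is the following result.

\begin{proposition}
\label{many}
Assume that $4m^2(\log m)^2\leq g\leq m^2(\log m)^5$. There is a set $X$ of polygons of types of genus $g$, all within $O(m^2(\log m)^2)$ of the function $x^2/4g$, such that
$$\log\#X\gg\frac{m\log\log m}{(\log m)^3}.$$
\end{proposition}

Set $D=\lceil(\log m)^2\rceil$. The hypothesis gives $7Dm\leq R$ and $R=O(m(\log m)^5)$. We consider the sets
$$\Sigma=\{s\equiv1\bmod6,\ R-7Dm<s\leq R-Dm\},\qquad \mathcal E=\{0,\ldots,D-1\}^A.$$
The first one has $Dm$ elements. We view the elements of the second one as functions on $U$ with support in $A$, and we write $\one_z$ for the indicator function of $z\in U$. Since $\#A\leq m/8$, the types $\ba(s,\eps)$ and $\ba(s,\eps+\one_z)$ are defined for all $s\in\Sigma$, $\eps\in\mathcal E$ and $z\in U$. We let $X$ be the set of their polygons. Lemma \ref{shape}, with $w=O(Dm)$, shows that they all lie within $O(m^2(\log m)^2)$ of $x^2/4g$. It remains to bound $\#X$ from below.

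We first use the parameter $s$ to spread out the values of the signature.

\begin{definition}
An element $t\in U$ is \emph{crowded} for the signature $f$ when $|f(t)-f(t')|\leq4$ for some $t'\neq t$ in $U$.
\end{definition}

\begin{lemma}
\label{crowded}
For each $\eps\in\mathcal E$ there is some $s(\eps)\in\Sigma$ such that the signature of $\ba(s(\eps),\eps)$ has $O(m/\log m)$ crowded elements.
\end{lemma}

\begin{proof}
Fix $t\neq t'$ in $U$. By (\ref{signature}), the difference $f(t)-f(t')$ is the sum of $s(t-t')/m$, of a term independent of $s$, and of an error of absolute value less than $1$. The inequality $|f(t)-f(t')|\leq4$ thus confines $s$ to an interval of length $10m/|t-t'|$. This interval contains at most $3m/|t-t'|$ elements of $\Sigma$.

Summing over $t$ and $t'$, we find $O(m^2\log m)$ pairs $(s,t)$ for which $t$ is crowded. We conclude by averaging over the $Dm$ values of $s$.
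\end{proof}

Let $z_1,\ldots,z_J$ be as in Corollary \ref{separate}. To each $\eps\in\mathcal E$ we attach the following $J+1$ elements of $X$:
$$\xi_0(\eps)=\xi\left(\ba(s(\eps),\eps)\right),\qquad \xi_j(\eps)=\xi\left(\ba(s(\eps),\eps+\one_{z_j})\right),\quad 1\leq j\leq J.$$
Let $f$ be the signature of $\ba(s(\eps),\eps)$. For each orbit $O\subset U$, we list its elements as $t_{O,1},\ldots,t_{O,n}$ so that $f(t_{O,i})=f_{O,i}$, breaking ties by the usual order on integers. We call $i$ the \emph{rank} of $t_{O,i}$, and the family $(t_{O,i})$ the \emph{ordering} of $\eps$. The next lemma is the main step.

\begin{lemma}
\label{ordering}
The elements $\eps\in\mathcal E$ with given polygons $\xi_0(\eps),\ldots,\xi_J(\eps)$ have at most $e^{O(m)}$ different orderings.
\end{lemma}

\begin{proof}
Call an index $1\leq i<n$ \emph{readable} for $\eps$ when $\ell$ does not divide $i$, we have $|2i-n|\geq2$, and none of the elements $t_{O,i}$, $t_{O,i+1}$, $O\subset U$, is crowded. There are at most $2^m$ possible sets of readable indices, so we may fix this set.

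Let $i$ be readable. By Lemma \ref{orbits} (ii), the slopes coming from orbits outside $U$ are multiples of $\ell/n$, and $i/n$ is not one of them. The multiplicity of the slope $i/n$ in $\xi_0(\eps)$ is therefore
$$n\sum_{O\subset U}\left(f(t_{O,i})-f(t_{O,i+1})\right).$$
By (\ref{signature}), the signature which defines $\xi_j(\eps)$ is $f(t)+\phi(z_jt)$ on $U$. Since $\phi$ has its values in $[-2,2]$, an element which is not crowded for $f$ keeps its rank for this new signature. Hence the multiplicities of $i/n$ in $\xi_j(\eps)$ and in $\xi_0(\eps)$ differ by
$$n\,S\nu_i(z_j)=\frac n2\,S\nu_i^-(z_j),\qquad\text{where}\quad \nu_i=\sum_{O\subset U}\left(\one_{t_{O,i}}-\one_{t_{O,i+1}}\right).$$
The function $\nu_i^-$ lies in $\cV$. By Corollary \ref{separate}, it is determined by the given polygons.

We have $f(-t)=N-2-f(t)$ on $U$. So if $t$ is not crowded and has rank $r$, then $-t$ has rank $n+1-r$ in its orbit. The elements in the support of $\nu_i$ have rank $i$ or $i+1$, and their opposites have rank $n-i$ or $n-i+1$. These two sets are disjoint because $|2i-n|\geq2$. Consequently there is no cancellation in $\nu_i^-$: its support has $4I$ elements, and contains all the $t_{O,i}$ and $t_{O,i+1}$.

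We have shown that if the rank $r$ equals $i$ or $i+1$ for some readable $i$, there are at most $4I$ possibilities for each $t_{O,r}$. Since $\ell$ divides $n$, every rank $1\leq r\leq n$ equals $i$ or $i+1$ for some $1\leq i<n$ prime to $\ell$. By Lemma \ref{crowded}, all but $O(m/\log m)$ of these indices are readable. So $O(m/\log m)$ ranks remain, and for these there are at most $m$ possibilities for each of the $I$ elements $t_{O,r}$. The number of orderings is at most $(4I)^m\,m^{O(m/\log m)}=e^{O(m)}$.
\end{proof}

\begin{lemma}
\label{fibre}
At most $e^{O(m)}$ elements of $\mathcal E$ have a given ordering.
\end{lemma}

\begin{proof}
Set $Q=\lceil N/m\rceil=O((\log m)^5)$. For each orbit $O\subset U$, the numbers $\lfloor f_{O,i}/Q\rfloor$, $1\leq i\leq n$, form a nonincreasing sequence of integers between $0$ and $m$. There are at most $4^m$ such sequences. We may thus fix these $I$ sequences, and the integer $s(\eps)$, at the cost of a factor $4^{Im}Dm=e^{O(m)}$.

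Suppose that $\eps$ and $\eps'$ share these data and have the same ordering. Their signatures then differ by less than $Q$ at each point of $U$. By (\ref{signature}) we get $\|S(\eps-\eps')\|^2\leq mQ^2$. Since $\eps-\eps'$ has integer values, Corollary \ref{inject} gives
$$|\eps-\eps'|\leq\|\eps-\eps'\|^2=O\left(Q^2(\log m)^2\right)=O\left((\log m)^{12}\right).$$
For a given $\eps$, this leaves at most $(2m+1)^{O((\log m)^{12})}=e^{O(m)}$ choices for $\eps'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
By Lemmas \ref{ordering} and \ref{fibre}, the fibres of the map $\eps\mapsto(\xi_0(\eps),\ldots,\xi_J(\eps))$ from $\mathcal E$ to $X^{J+1}$ have at most $e^{O(m)}$ elements. Since $\#\mathcal E\geq D^{m/9}$, we obtain
$$(J+1)\log\#X\geq\frac m9\log D-O(m)\gg m\log\log m.$$
The result follows from $J=O((\log m)^3)$.
\end{proof}

\section{Consequences for curves}
\label{sec3}

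Let $\ba=(a_1,\ldots,a_N)$ be a type of genus at least $2$. For distinct points $x_1,\ldots,x_N$ of the affine line, we consider the curve with affine equation
\begin{equation}
\label{cover}
y^m=\prod_{i=1}^N(x-x_i)^{a_i}.
\end{equation}
It has genus $g(\ba)$. The group $\mu_m$ acts on it, and one can label the characters of $\mu_m$ by $\Z/m\Z$ so that the eigenspace of regular differentials with label $t\neq0$ has dimension $f(t)$; see \cite[Section 2.3]{lmpt}, where $t$ is replaced by $-t$. The polygon $\xi(\ba)$ is the $\mu$-ordinary polygon of this signature, as computed by Moonen \cite{mo}; see also \cite[Section 2.6]{lmpt}.

\subsection{The generic Newton polygon}

The following is a special case of Blache's theorem \cite[Theorem 1.1]{bl}. Since all our results rest on it, we include a short proof. The operations on subspaces used in it are those of the canonical filtration of Ekedahl and Oort \cite{oo3}.

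\begin{theorem}[Blache]
\label{generic}
For $(x_1,\ldots,x_N)$ in a dense open subset of $k^N$, the curve (\ref{cover}) has Newton polygon $\xi(\ba)$. In particular $\xi(\ba)\in\cN_p(g(\ba))$.
\end{theorem}

\begin{proof}
By the specialization theorem \cite[Theorem 2.3.1]{ka}, it is enough to treat the generic curve $C$, defined over $K=k(x_1,\ldots,x_N)$. Write $H=H^1_{dR}(C/K)=\bigoplus_{t\neq0}H_t$ and $E=H^0(C,\Omega^1)=\bigoplus_{t\neq0}E_t$. We have $\dim E_t=f(t)$, and the cup product identifies $H_t/E_t$ with the dual of $E_{-t}$. Call a subspace $L\subset H_t$ \emph{transverse} when $L\cap E_t=0$ or $L+E_t=H_t$.

We first show that a subspace $L\subset H_t$ which is stable under the Gauss-Manin connection $\nabla$ is transverse. Otherwise there are nonzero forms $\omega\in L\cap E_t$ and $\omega'\in E_{-t}$, with $\omega'$ orthogonal to $L$. For every $k$-derivation $\partial$ of $K$, the cup product of $\nabla_\partial\omega$ and $\omega'$ is then zero. Up to sign, this is the pairing of the Kodaira-Spencer class of $\partial$ with the invariant quadratic differential $\omega\omega'$. The cover is tame, and its branch points move freely, so these classes span
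$$H^1(C,T_C)^{\mu_m}=H^1\Big(\mathbb P^1,T_{\mathbb P^1}\big(-\textstyle\sum x_i\big)\Big).$$
Since $p$ does not divide $m$, this space is dual to the space of invariant quadratic differentials. We get $\omega\omega'=0$, which is absurd.

Next we consider the Frobenius $F:H_t^{(p)}\to H_{pt}$ and the Verschiebung $V:H_{pt}\to H_t^{(p)}$. They satisfy $\Ker F=\Ima V=E_t^{(p)}$ and $\Ker V=\Ima F$. They are horizontal for the canonical connection on $H_t^{(p)}$, which preserves $L^{(p)}$ for every subspace $L\subset H_t$. For a transverse subspace $L$ of dimension $j$, set
$$L^+=F(L^{(p)})\quad\text{if } L\cap E_t=0,\qquad L^+=V^{-1}(L^{(p)})\quad\text{otherwise.}$$
In the second case $L^+$ has dimension $f(-t)+\dim(L\cap E_t)=j$. So in both cases $L^+$ is a subspace of $H_{pt}$ of dimension $j$, stable under $\nabla$. It is therefore transverse again, and the construction can be iterated.

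Now let $M=\bigoplus M_t$ be the first crystalline cohomology group of $C_{\overline K}$, so that $M/pM=H\otimes\overline K$. Let $\Lambda\subset M_t$ be a direct summand lifting $L\otimes\overline K$, and let $\Lambda^+$ be the saturation of $F\Lambda$ in $M_{pt}$. We have $F\Lambda\subset\Lambda^+$ and $V\Lambda^+\subset\Lambda$. Comparing dimensions, we see that $\Lambda^+$ lifts $L^+\otimes\overline K$. Moreover $p\Lambda^+\subset F\Lambda$, so the quotient $\Lambda^+/F\Lambda$ has length
$$\dim(L\cap E_t)=\max(0,j-f(-t)).$$

Fix an orbit $O$, an element $t_0\in O$ and an integer $1\leq j\leq h_O$. Set $e_j=\sum_{t\in O}\max(0,j-f(-t))$. The reduction of $F$ modulo $p$ has rank $f(-t)$ on $M_t$. Hence $\bigwedge^jF^{n_O}$ is divisible by $p^{e_j}$ on $\bigwedge^jM_{t_0}$. On the other hand, start from any transverse subspace of $H_{t_0}$ of dimension $j$, and iterate the construction above. It shows that no power of $p^{-e_j}\bigwedge^jF^{n_O}$ is zero modulo $p$. Thus the sum of the $j$ smallest slopes of $F^{n_O}$ on $M_{t_0}$ is $e_j$.

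The slopes of $F$ on $\bigoplus_{t\in O}M_t$ are consequently, with $e_0=0$, the numbers
$$\frac{e_j-e_{j-1}}{n_O}=\frac1{n_O}\#\{t\in O,\ f(t)\geq h_O-j+1\},\qquad1\leq j\leq h_O,$$
each with multiplicity $n_O$. These are the slopes (\ref{slopes}).
\end{proof}

\subsection{Proof of Theorems \ref{count} and \ref{parabola}}
\label{proofs}

Only the choice of $m$ remains. We may assume throughout that $g$ is large.

\begin{proof}[Proof of Theorem \ref{count}]
Let $m$ be the largest power of $\ell$ such that $4m^2(\log m)^2\leq g$. Then $m\gg\sqrt g/\log g$, and $g\leq m^2(\log m)^5$. Proposition \ref{many} and Theorem \ref{generic} give
$$\log\#\cN_p(g)\gg\frac{\sqrt g\,\log\log g}{(\log g)^4}.$$
For large $g$, the factor $\log\log g$ absorbs the implied constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parabola}]
Let $m$ be the largest power of $\ell$ which is at most $\sqrt g$. The integer $R$ of Lemma \ref{pad} then has order $\sqrt g$. Let $s$ be the largest integer less than $R$ and congruent to $1$ modulo $6$. The type $\ba(s,0)$ has genus $g$, and consists of $s$ entries equal to $1$ and of $O(\log m)$ further entries. By Lemma \ref{shape}, its polygon lies within $O(\sqrt g\log g)$ of $x^2/4g$. Theorem \ref{generic} provides the curve $C_g$.

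For the second assertion, let $m$ be the largest power of $\ell$ which is at most $\sqrt g/(\log g)^2$. Proposition \ref{many} applies. With Theorem \ref{generic}, it gives a subset $X$ of $\cN_p(g)$, whose elements lie within $O(g/(\log g)^2)$ of $x^2/4g$, such that $\log\#X\gg\sqrt g\,(\log\log g)/(\log g)^5$.
\end{proof}

\begin{remark}
\label{optimal}
Generic abelian covers of the line of degree prime to $p$ give at most $\exp(O(\sqrt g))$ polygons in genus $g\geq2$. Indeed, if such a cover has degree $d$ and $N$ branch points, the Riemann-Hurwitz formula gives $d\leq84(g-1)$ and $Nd\leq4g+4d$. There are at most $d$ abelian groups of order $d$. For each of them, the number of unordered lists of $N$ elements is at most
$$\binom{d+N}{N}=\sum_j\binom dj\binom Nj\leq\sum_j\frac{(dN)^j}{j!^2}\leq e^{2\sqrt{dN}}.$$
\end{remark}

\subsection{Polygons of small codimension}
\label{codim}

By Oort's theorem \cite[Theorem 4.1]{oo1}, in the form given in \cite[Theorem 2.4]{km}, the codimension $c(\xi)$ is the number of integral points $(x,y)$ with $0\leq x\leq g$ and $0\leq y<\xi(x)$. Since $\xi$ is nondecreasing, we have
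\begin{equation}
\label{area}
c(\xi)=\sum_{x=1}^g\lceil\xi(x)\rceil\geq\int_0^g\xi(x)\,dx.
\end{equation}

\begin{lemma}
\label{few}
For $g\geq2$ and $c\geq1$, the number of symmetric polygons $\xi$ of genus $g$ with $c(\xi)\leq c$ is at most $\exp\left(O\left(c^{1/3}(\log g)^2\right)\right)$.
\end{lemma}

\begin{proof}
Let $0<\sigma\leq1/4$, and assume that $\xi$ has $v\geq1$ distinct slopes in $[\sigma,2\sigma)$. This interval contains at most $2\sigma Y^2$ fractions with denominator at most $Y$. We take $Y=\sqrt{v/(4\sigma)}$; then at least $v/2$ of these slopes have denominator greater than $Y$.

The vertices of $\xi$ are integral, so the multiplicity of a slope is at least its denominator. The segments with slopes in $[\sigma,2\sigma)$ thus lie over a subinterval of $[0,g]$ of length at least $vY/2$. From (\ref{area}) we get
$$c\geq\frac\sigma2\left(\frac{vY}2\right)^2=\frac{v^3}{32}.$$

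The slopes of $\xi$ in $(0,1/2)$ lie in $[1/g,1/2)$, which is covered by $O(\log g)$ intervals of the above form. Hence there are $O(c^{1/3}\log g)$ such slopes. The polygon is determined by the multiplicity of the slope $0$, and by the lengths and heights of the segments with slopes in $(0,1/2)$. These are $O(c^{1/3}\log g)$ integers between $0$ and $g$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unlikely}]
Apply Lemma \ref{few} with $c=g^{3/2}/(\log g)^{19}$. The number of symmetric polygons with $c(\xi)\leq c$ is at most $\exp\left(O\left(\sqrt g/(\log g)^{13/3}\right)\right)$. By Theorem \ref{count}, this is $o(\#\cN_p(g))$. Finally, we have $c>3g-3$ for large $g$.
\end{proof}

\end{document}
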